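# A short proof of Al Assal's theorem on limits of asymptotically Fuchsian surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M=\Gamma\backslash\mathbb H^3$ be a closed hyperbolic 3-manifold, with $\Gamma<G=\mathrm{PSL}_2(\mathbb C)$. Let $\operatorname{Gr}M$ be its bundle of oriented 2-planes, with Haar probability measure $\nu_{\operatorname{Gr}M}$. Surfaces are closed, connected and oriented unless stated otherwise.

A $\pi_1$-injective map $f:S\to M$ is *$K$-quasifuchsian* if $f_*\pi_1S$ is $K$-quasiconformally conjugate to a Fuchsian group. A sequence of $K_i$-quasifuchsian maps is *asymptotically Fuchsian* if $K_i\to1$. For $f$ immersed or pleated, $\nu(f)$ denotes its normalized area measure on $\operatorname{Gr}M$. Let $\mathcal G$ be the set of commensurability classes of oriented closed immersed totally geodesic surfaces $T$, and let $\nu_T$ be their area measures.

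**Theorem** (Al Assal [AA, Theorems 1.1 and 1.2]). *The weak-\* limits of $\nu(f_i)$, for asymptotically Fuchsian sequences of minimal or pleated maps of closed connected surfaces, are exactly the measures*
$$\alpha_M\nu_{\operatorname{Gr}M}+\sum_{T\in\mathcal G}\alpha_T\nu_T,\qquad \alpha_M,\alpha_T\ge0,\quad \alpha_M+\sum_T\alpha_T=1.\tag{$*$}$$
*Each is attained both by minimal and by pleated maps, and the limit depends only on the homotopy classes of the $f_i$.*

### Previous work

Kahn and Marković [KM1] constructed asymptotically Fuchsian sequences. Labourie [La] obtained Haar measure as a limit of possibly disconnected surfaces, and Lowe and Neves [LN] made these connected. Limits of minimal surfaces have the form $(*)$ by [Lo, La, LN] and Ratner's theorem.

The only proof of the full theorem that I know is Al Assal's 48-page paper. Besides the Kahn–Marković construction, it uses the good pants homology behind the Ehrenpreis conjecture [KM3], the connectedness theorem of Liu and Marković [LM], Lalley's equidistribution theorem for closed geodesics, and estimates for normal flows onto the convex core boundary.

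### What is new

The proof below uses none of these four ingredients, and no lemma of [AA]. It replaces them as follows.

1. **Comparing minimal and pleated surfaces.** Both area measures are compared with a measure defined by triples of limit points (§2).
2. **Attaching geodesic surfaces.** Nearly geodesic surfaces that are nearly tangent along a closed geodesic can be joined in any proportion (§3). So geodesic surfaces need not be decomposed into good pants.
3. **Connectedness.** This follows from mixing and the connectedness of $G\times G$ (Lemma 7).
4. **Equidistribution.** The relevant limit is invariant under the diagonal group and under the rotation of an ideal triangle, and these generate $G$ (Proposition 9).

### Quoted results

Put $H=\mathrm{PSL}_2(\mathbb R)$ and $X=\Gamma\backslash G$. We use standard hyperbolic geometry [Th], mixing of $G$ on $X$ and of $H$ on its closed orbits [HM], and the following results.

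* **Ratner [R].** Every $H$-invariant probability measure on $X$ is a convex combination of Haar measure and the invariant measures on the countably many closed $H$-orbits. These orbits correspond to the elements of $\mathcal G$.
* **Uhlenbeck [U], Seppi [Se].** For $K$ near $1$, a $K$-quasifuchsian map is homotopic to a minimal map, unique up to reparametrization. It is an immersion with principal curvatures $O(\log K)$.
* **Scott [Sc].** Let $Y\to S$ be a connected cover of a surface, with $\pi_1Y$ finitely generated. Every compact subset of $Y$ embeds in some intermediate finite cover of $S$.

We also use the two basic theorems on good pants, stated in §4, which are inputs to [AA] as well. They concern neither limit measures nor connectedness.

## 2. The measure of a homotopy class

In the upper half-space model, let $\mathbb H^2$ be the plane bounded by $\mathbb R\cup\infty$, and let $o$ be the point at height $1$ over $0$. Let $\Delta$ be the ideal triangle $(0,1,\infty)$. Orient $\mathbb H^2$ so that $\Delta$ lies to the left of the geodesic from $0$ to $\infty$.

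We view $g\in G$ as the frame at $go$ whose first two vectors point to $g(\infty)$ and $g(1)$. Their span defines $\pi:X\to\operatorname{Gr}M$. Give $G$ a left-invariant metric, and put
$$a(z)=\begin{pmatrix}e^{z/2}&0\\0&e^{-z/2}\end{pmatrix},\qquad A=a(\mathbb C),\qquad \omega=\begin{pmatrix}0&1\\-1&1\end{pmatrix}.$$
Thus $\omega$ permutes $0,1,\infty$ cyclically.

A *$K$-model* of $f:S\to M$ is an oriented identification $S=F\backslash\mathbb H^2$, with $F<H$, together with a $K$-quasiconformal map $\varphi$ of the sphere satisfying $\varphi g=f_*(g)\varphi$ for $g\in F$. Every $K$-quasifuchsian map has one. Define $\Phi:H\to G$ by
$$\Phi(h)(p)=\varphi(h(p))\quad\text{for }p=0,1,\infty .$$
This descends to a map $F\backslash H\to X$. Let $\mu$ be the image of the Haar probability measure of $F\backslash H$.

A maximal geodesic lamination $\lambda$ on $S$ has area zero and cuts $S$ into finitely many ideal triangles. Each is $h\Delta$ for three frames $h,h\omega,h\omega^2\in F\backslash H$. Let $\beta$ be the average of the point masses at $\Phi(h)$ over all these frames. Since $\Phi(h\omega)=\Phi(h)\omega$, the measure $\beta$ is $\omega$-invariant. It depends only on $\lambda$ and the boundary map of $f$, so it is independent of the model.

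Let $m$ be normalized Haar measure on $\{k\in H:ko\in\Delta\}$. Write $\beta*m$ for the image of $\beta\times m$ under $(x,k)\mapsto xk$.

All error terms below are uniform over surfaces, models and laminations. For measures, $\approx$ means that the integrals of each fixed continuous function differ by $o(1)$.

**Lemma 1.** *As $K\to1$, every limit of the measures $\mu$ is $H$-invariant, and $\mu\approx\beta*m$. In particular, two models of one map give $\mu\approx\mu'$. If $f$ is pleated, then $\nu(f)\approx\pi_*\mu$.*

*Proof.* The map $\Phi(h)^{-1}\varphi h$ is $K$-quasiconformal and fixes $0,1,\infty$, so it tends uniformly to the identity. Evaluating it at $k(0),k(1),k(\infty)$ gives
$$d\big(\Phi(hk),\Phi(h)k\big)=o(1),\tag{1}$$
uniformly for $h\in H$ and for $k$ in a compact subset of $H$. Haar measure on $F\backslash H$ is right-invariant, so the first claim follows.

Let $h$ be a uniformly chosen triangle frame, and let $k$ have law $m$. Then $\Phi(hk)$ has law $\mu$, and $\Phi(h)k$ has law $\beta*m$. Since $m$ is a fixed probability measure, (1) gives $\mu\approx\beta*m$.

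If $f$ is pleated, extend its pleating locus to a maximal lamination $\lambda$. The lift of $f$ maps the triangle corresponding to $h\Delta$ isometrically onto the ideal triangle with vertices $\varphi h(0),\varphi h(1),\varphi h(\infty)$. This triangle is $\Phi(h)\Delta$. Hence $\nu(f)=\pi_*(\beta*m)$ exactly. ∎

Call an immersion *$\varepsilon$-geodesic* if its principal curvatures are at most $\varepsilon\le\frac12$ in absolute value. For a lift $\Sigma\subset\mathbb H^3$, let $w$ be the hyperbolic sine of the signed distance to $\Sigma$. Let $w_0$ be this function for $\mathbb H^2$. Part (a) of the next lemma is classical [E, U].

**Lemma 2.** *Let $f$ be $\varepsilon$-geodesic. As $\varepsilon\to0$, the following hold.*

*(a) $\Sigma$ is a properly embedded plane whose normal geodesics foliate $\mathbb H^3$, and $f$ has a $(1+o(1))$-model. Moreover,*
$$|\operatorname{Hess}w-w\operatorname{Id}|\le2\varepsilon.\tag{2}$$

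*(b) For any $(1+o(1))$-model, $w\circ g\to w_0$ in $C^1_{\rm loc}$, uniformly over $g\in\Phi(H)$, and $\nu(f)\approx\pi_*\mu$.*

*Proof.* (a) The induced metric has curvature $-1+O(\varepsilon^2)$. By the maximum principle, it is within a factor $1+O(\varepsilon^2)$ of its conformal hyperbolic metric. Use the latter to write $S=F\backslash\mathbb H^2$.

Extend the lift $\tilde f:\mathbb H^2\to\mathbb H^3$ to $E:\mathbb H^3\to\mathbb H^3$ by mapping oriented normal geodesics isometrically to oriented normal geodesics. If $B$ is the shape operator, the pulled-back metric is
$$dt^2+|(\cosh t+B\sinh t)\,d\tilde f|^2 .$$
So $E$ is locally $(1+O(\varepsilon))$-bi-Lipschitz. It is therefore a covering map, and hence a diffeomorphism. Its boundary map $\varphi$ is equivariant and $(1+o(1))$-quasiconformal.

By the same formula, the eigenvalues of $\operatorname{Hess}w-w\operatorname{Id}$ are $0$ and $\kappa/(\cosh t+\kappa\sinh t)$, where $\kappa$ is a principal curvature. This proves (2).

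(b) The set $\Phi(H)$ corresponds to the positively ordered triples of limit points, so it is independent of the model. By this and Lemma 1, we may use the model from (a).

For $g=\Phi(h)$, the map $g^{-1}Eh$ is $(1+O(\varepsilon))$-bi-Lipschitz and fixes $0,1,\infty$. By the Morse lemma and Arzelà–Ascoli, such maps subconverge to an orientation-preserving isometry fixing $0,1,\infty$, which is the identity. Hence $w\circ g=w_0\circ(g^{-1}Eh)^{-1}\to w_0$ locally uniformly. By (2), the convergence is $C^1$.

So the tangent plane of $\Sigma$ at $\tilde f(ho)$ is $o(1)$-close to the plane of the frame $\Phi(h)$. Integrating over $F\backslash H$ gives $\nu(f)\approx\pi_*\mu$. ∎

Lemmas 1 and 2, with the theorems of Uhlenbeck–Seppi and Ratner, give half of the Theorem.

**Corollary 3.** *Consider asymptotically Fuchsian sequences of maps that are pleated, minimal or $o(1)$-geodesic. Termwise homotopic sequences have the same limit measures, and every limit has the form $(*)$.* ∎

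## 3. Joining surfaces

Call two $\varepsilon$-geodesic surfaces *$\varepsilon$-tangent* if they have lifts $\Sigma,\Sigma'$ such that

* the corresponding surface groups share a nontrivial element $g\in\Gamma$, and
* $|w-w'|\le\varepsilon$ within distance $3$ of the axis of $g$.

We will cut finite covers of such surfaces and reglue them crosswise. For surfaces built from good pants, this operation appears in [KM2, LM, AA].

**Lemma 4.** *Let $S=F\backslash\mathbb H^2$. For $j=1,\dots,k$, let $g_j\in F$ be nontrivial, and let $C_j$ be a compact collar of the core of $\langle g_j\rangle\backslash\mathbb H^2$. There is $d\geq 1$ such that, for every $n\ge1$, the maps $C_j\to S$ lift to disjoint embeddings with connected complement in some connected cover of degree $nd$.*

*Proof.* In the disjoint union of the annuli $\langle g_j\rangle\backslash\mathbb H^2$, the complement of the collars consists of $2k$ funnels. Order them. For each consecutive pair, choose an embedded half-plane $D$ in the first and $D'$ in the second, with all chosen half-planes disjoint.

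Lift $D$ and $D'$ to $\mathbb H^2$. The pairs of fixed points of elements of $F$ are dense in $\partial\mathbb H^2\times\partial\mathbb H^2$, so some $t\in F$ maps the complement of $D'$ into $D$. Shrink $D$ to this image, delete $D$ and $D'$, and glue their boundaries by $t$.

The result is a connected complete surface with a local isometry to $S$, hence a cover of $S$. Its fundamental group is finitely generated, and the collars have connected complement. Apply Scott's theorem to the collars together with arcs in their complement joining all their boundary circles. This gives the required cover of some degree $d$.

For degree $nd$, pass to the $n$-fold cyclic cover dual to the core of $C_1$, and lift each collar once. ∎

**Proposition 5.** *Let $\varepsilon$ be small, and let $f_1,\dots,f_n$ be $\varepsilon$-geodesic surfaces whose graph of $\varepsilon$-tangencies is connected. Every convex combination of the $\nu(f_j)$ is a limit of area measures of connected $O(\varepsilon)$-geodesic surfaces. The implied constant is universal.*

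*Proof.* **Step 1: making a tangency exact.** Take $\Sigma,\Sigma',g$ as in the definition, and let $r$ be the distance to the axis of $g$. By (2), the function $u=w-w'$ satisfies $|u|\le\varepsilon$ and $|\operatorname{Hess}u|\le5\varepsilon$ on $\{r\le3\}$. So its $C^2$ norm on $\{r\le2\}$ is $O(\varepsilon)$.

Fix a cutoff function $\chi(r)$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$, and put
$$v=w'+\chi(r)u,\qquad \Sigma''=\{v=0\}.$$
Along each normal geodesic of $\Sigma'$, the function $v$ is $O(\varepsilon)$-close in $C^1$ to $\sinh t$. Hence $\Sigma''$ is a $g$-invariant normal graph over $\Sigma'$. On $\Sigma''$ we have $|\nabla v|\ge\frac12$ and $\operatorname{Hess}v=O(\varepsilon)$, so $\Sigma''$ is $O(\varepsilon)$-geodesic. As an oriented surface, it coincides with $\Sigma$ where $r\le1$ and with $\Sigma'$ where $r\ge2$.

Along the axis, $w$ is periodic and satisfies $|\ddot w-w|\le2\varepsilon$. Evaluating at its extrema gives $|w|\le2\varepsilon$ there. So the nearest-point projection of the axis to $\Sigma$ lies in $\{r<1\}$. Consequently the annuli $\langle g\rangle\backslash\Sigma$ and $\langle g\rangle\backslash\Sigma''$ coincide near a common simple core curve $c\subset\{r<1\}$.

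Choose compact collars $C\subset\langle g\rangle\backslash\Sigma$ and $C'\subset\langle g\rangle\backslash\Sigma'$ whose interiors contain all points with $r\le2$.

**Step 2: regluing.** Carry out Step 1 for each edge of a spanning tree of the tangency graph. Use Lemma 4 to replace each surface by a finite cover in which all its collars embed disjointly, with connected complement.

For each edge, replace the immersion on $C'$ by the normal graph. Then cut $C$ and $C'$ along $c$, and glue the left side of each cut to the right side of the other. The two immersions agree near $c$, so the result is a smooth oriented $O(\varepsilon)$-geodesic surface. It is connected, because each cut cover is connected and the tree joins them all.

Its unnormalized area measure differs from the sum of those of the covers only on the collars, whose areas do not depend on the degrees. Let the degrees tend to infinity in suitable ratios. ∎

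## 4. An equidistributed family with connected tangency graph

Fix $T_1,\dots,T_n\in\mathcal G$, where $n=0$ is allowed. In this section $\varepsilon\to0$, and $R\ge1/\varepsilon$ is sufficiently large in terms of $\varepsilon$, $M$ and the $T_j$.

### Good pants

We recall the setup of [KM1, §2], where our $R$ is written $R/2$. A $\pi_1$-injective pair of pants in $M$ is straightened so that its cuffs are closed geodesics and its three seams are geodesic arcs orthogonal to them. The seams cut each cuff into two arcs of equal complex length $\mathrm{hl}$. The pants are *good* if $|\mathrm{hl}-R|<\varepsilon$ for all three cuffs. There are finitely many good pants. We use two standard facts about them.

* **(P1)** Three elements of $\Gamma$ with product $1$ define good pants if they lift to matrices in $\mathrm{SL}_2(\mathbb C)$ with product $1$ and traces $-2\cosh h_j$, where $|h_j-R|<\varepsilon$. Indeed, these are the traces of the pants with half-lengths $h_j$, and traces determine an irreducible triple up to conjugacy.
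* **(P2)** By the hexagon formula, each seam of good pants has complex length $2e^{-R/2}(1+O(\varepsilon))$, when the two cuffs it joins are oriented in parallel.

The frames whose first vector is tangent to an oriented cuff $\gamma$ form an $A$-orbit in $X$. Let $N_\gamma$ be its quotient by $a(\mathrm{hl})$. This is a flat torus, and we write the action of $a(z)$ on it as $+z$. Its area is $O(R)$, and its injectivity radius is bounded below in terms of $M$.

An *end* at $\gamma$ is a pair of unoriented good pants $P$ with a marked cuff equal to $\gamma$. Its two *feet* are the frames along $\gamma$ whose second vector points along a seam. They define one point $\mathrm{ft}(P)\in N_\gamma$. Let $P^+$ and $P^-$ denote $P$ oriented so that it lies to the left and to the right of $\gamma$, respectively. The feet of oriented pants are taken along the boundary orientation.

If $Q^+$ is glued to $P^-$ along $\gamma$, the *shear* is $s=\mathrm{ft}(Q)-\mathrm{ft}(P)-i\pi$. It is unchanged by reversing $\gamma$.

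**Theorem KM** ([KM1, Theorems 2.1 and 2.2]). *A closed surface glued from good pants, with $|s-1|<\varepsilon/R$ at every cuff, has a $(1+O(\varepsilon))$-model. The model surface is obtained by deforming all half-lengths to $R$ and all shears to $1$.*

**Theorem KW** ([KW, §3]; quoted for closed $M$ in [AA, Theorem 1.3]). *There is $q=q(M)>0$ such that, with $\delta=e^{-qR}$, each cuff $\gamma$ of good pants has a constant $c_\gamma>0$ satisfying*
$$(1-\delta)\operatorname{area}(B^{-\delta})\le c_\gamma\,\#\{P:\mathrm{ft}(P)\in B\}\le(1+\delta)\operatorname{area}(B^{+\delta})$$
*for all measurable $B\subset N_\gamma$. Here $B^{+\delta}$ is the $\delta$-neighborhood of $B$, and $B^{-\delta}$ is the complement of the $\delta$-neighborhood of $N_\gamma\smallsetminus B$.*

When $\gamma$ is a proper power, the torus in [KW] is a finite cover of $N_\gamma$, and the estimate descends.

The following consequence is the usual matching step [KM1, KW], with a direct proof.

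**Lemma 6.** *The feet are $O(R^{-2})$-dense in $N_\gamma$. For each $z\in\mathbb C$ there is a permutation $\sigma$ of the ends at $\gamma$ with $d(\mathrm{ft}(\sigma P),\mathrm{ft}(P)+z)=O(R^{-2})$ for all $P$.*

*Proof.* Tile $N_\gamma$ by $b=O(R^5)$ congruent parallelograms of diameter and width comparable to $R^{-2}$. Number them so that consecutive ones touch. If there are $N$ ends, Theorem KW puts $(1+O(\delta R^2))N/b$ feet in each tile.

Since $b\delta R^2\to0$, the first $j$ tiles contain $(j+o(1))N/b$ feet, uniformly in $j$. The same holds for the feet translated by $z$. List both collections in the order of their tiles and match the two lists. Matched points lie in equal or consecutive tiles. ∎

### Linking

Say that two unoriented good pants are *linked* if they are joined by a chain of good pants in which consecutive terms share a cuff. The pants in the next proof are a version of the tripod pants of [KM1].

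**Lemma 7.** *There is a nonempty linked class $\mathcal B$ that contains, for each $j$, pants with a cuff that is a closed geodesic of $T_j$.*

*Proof.* Put $\iota=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $b_j=\omega^ja(R)\,\iota\,\omega^j$ for $j\in\mathbb Z/3$. Direct multiplication gives
$$b_jb_{j+1}^{-1}=-\omega^j\Big(a(R)\begin{pmatrix}1&0\\-1&1\end{pmatrix}\Big)^2\omega^{-j},$$
which has trace $-2\cosh R$.

Let $U\subset G$ be the open ball of radius $\eta$ about $1$. For $(x,y)\in G\times G$, consider the triples $(g_0,g_1,g_2)\in\Gamma^3$ with
$$x^{-1}g_jy\in Ub_jU\qquad(j=0,1,2).\tag{3}$$
Since $\|b_j^{\pm1}\|=O(e^{R/2})$, the three elements $g_jg_{j+1}^{-1}$ have lifts with product $1$ and traces $-2\cosh R+O(\eta e^R)$. Take $\eta$ to be a small multiple of $\varepsilon$. By (P1), each triple then defines good pants.

By mixing and the compactness of $X$, once $R$ is large, (3) has a solution for every $(x,y)$. The three conditions in (3) are independent, and changing one $g_j$ leaves one cuff unchanged. So all pants arising from a given $(x,y)$ are linked. The conditions are open, so this linked class is a locally constant function of $(x,y)$. As $G\times G$ is connected, it is constant. Call it $\mathcal B$.

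Let $\Gamma gH$ be the closed orbit of one of the given surfaces $T$. We represent $T$ by the surface with group $\Gamma\cap gHg^{-1}$. Since the $b_j$ lie in $H$, mixing on this orbit solves (3) with $x=y=g$ and all $g_j\in\Gamma\cap gHg^{-1}$. The cuffs of the resulting pants are closed geodesics of $T$. ∎

Now apply the doubling construction of [KM1] to $\mathcal B$. Take both orientations of every member of $\mathcal B$. For each cuff, choose an orientation $\gamma$, and note that all ends at $\gamma$ belong to $\mathcal B$. Glue $(\sigma P)^+$ to $P^-$, where $\sigma$ is given by Lemma 6 with $z=1+i\pi$.

Let $\mathcal S$ be the set of components of the resulting closed surface. Each has the model given by Theorem KM. We realize each by its minimal surface, which is $O(\varepsilon)$-geodesic.

### The surface along a cuff

The next estimate is also implicit in the distortion bounds of [KW].

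**Lemma 8.** *Let $x$ be a foot of oriented pants in some $S\in\mathcal S$, and let $h$ be the corresponding foot in the model, lifted compatibly to $G$ and $H$. Then*
$$d\big(\Phi(ha(t)),\,xa(t)\big)=o(1)\quad\text{uniformly for }-R/2\le t\le3R/2 .$$

*Proof.* The next feet along the cuff are $ha(R)$ and $xa(\mathrm{hl})$, so it suffices to treat $|t|\le R/2$. Put $k=\lfloor t+R/2\rfloor+1$.

Starting at $x$, follow the seam to the next cuff, then slide by the shear to a foot of the next pants. After $k$ such steps we reach the frame
$$x\,e^{d_1J/2}a(s_1)\cdots e^{d_kJ/2}a(s_k),\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
where the $d_j$ are seam lengths and the $s_j$ are shears. Moving the diagonal factors to the right shows that this frame lies in $xa(t)WA$, where
$$W=\prod_{j=1}^k\exp\left(\frac{d_j}2\begin{pmatrix}0&e^{u_j}\\e^{-u_j}&0\end{pmatrix}\right),\qquad u_j=s_1+\dots+s_{j-1}-t .$$
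Since $k\le R+1$, we have $u_j=j-1-t+O(\varepsilon)$. By (P2), the two entries of the $j$-th exponent are, up to factors $1+O(\varepsilon)$,
$$e^{\,j-1-t-R/2}\quad\text{and}\quad e^{\,t-R/2-(j-1)}.$$
The same holds for the corresponding product $W_0$ in the model. Both geometric series have bounded sums over $1\le j\le k$, so $W=W_0+O(\varepsilon)$.

The entries of $W_0$ are positive and bounded. Its diagonal entries are at least $1$, and the factor $j=k$ bounds its upper right entry from below. So $p=W_0(0)$ lies in a fixed compact subset of $(0,\infty)$.

The map $\varphi$ matches the endpoints of corresponding cuffs. Hence $\psi=(xa(t))^{-1}\varphi\,ha(t)$ fixes $0$ and $\infty$, and $\psi(p)=W(0)=p+O(\varepsilon)$. The normalized quasiconformal map $\psi/\psi(1)$ tends to the identity, so $\psi(1)\to1$. Finally, $(xa(t))^{-1}\Phi(ha(t))$ is the map $z\mapsto\psi(1)z$. ∎

**Proposition 9.** *As $\varepsilon\to0$:*

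*(a) a convex combination of the area measures of the surfaces in $\mathcal S$ tends to $\nu_{\operatorname{Gr}M}$;*

*(b) the graph of $o(1)$-tangencies on $\mathcal S\cup\{T_1,\dots,T_n\}$ is connected.*

*Proof.* (a) As in [La, AA], spin the two hexagons of each pair of model pants into two ideal triangles. Let $\beta$ be the average of the measures from §2 for these laminations, weighting each component by its number of pants.

As $R\to\infty$, a model hexagon, seen from the midpoint of a long side, converges to $\Delta$. So does its spun triangle. Thus the six triangle frames of a pair of model pants are $o(1)$-close to the six frames $ha(R/2)$, where $h$ runs over its feet. By Lemma 8, $\beta\approx\beta'$, where $\beta'$ is the average of the point masses at $xa(R/2)$ over all feet $x$ of all our oriented pants.

Since $A$ is abelian, Lemma 6 shows that every limit of $\beta'$ is $A$-invariant. It is also $\omega$-invariant, because $\beta$ is. The Lie algebras of $A$ and its two $\omega$-conjugates are the complex lines spanned by the vector fields
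$$z\,\partial_z,\qquad (z-1)\,\partial_z,\qquad z(z-1)\,\partial_z,$$
and these span $\mathfrak{sl}_2(\mathbb C)$. So every limit is $G$-invariant. Therefore $\beta$, and hence $\beta*m$, tends to Haar measure. Lemmas 1 and 2 now give (a).

(b) Fix an oriented cuff $\gamma$ of $\mathcal B$, and let $x\in G$ be a frame along a lift of $\gamma$. Say that a surface *follows* $x$ if it has a lift whose group contains $xa(2\,\mathrm{hl})x^{-1}$ and for which
$$w\circ(xa(t))-w_0=o(1)\ \text{ on the ball of radius $4$ about $o$},\qquad -R/2\le t\le 3R/2 .$$
This range of $t$ covers a period of $\gamma$ up to $O(\varepsilon)$. So two surfaces that follow frames $x$ and $xa(\zeta)$, with $\zeta=o(1)$, are $o(1)$-tangent.

By Lemmas 8 and 2(b), for each end $P$ at $\gamma$, the component containing $P^+$ follows both feet of $P$. The feet are $o(1)$-dense in the connected torus $N_\gamma$, so all these components are joined by chains of $o(1)$-tangencies. They include the components containing the $P^-$, since each $P^-$ is glued to some $Q^+$. As $\mathcal B$ is a linked class, the graph on $\mathcal S$ is connected.

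Finally, $T_j$ contains a cuff $\gamma$ of $\mathcal B$. It follows, with zero error, any frame along $\gamma$ that is positively tangent to it. Some foot is $o(1)$-close to that frame, so $T_j$ is $o(1)$-tangent to a member of $\mathcal S$. ∎

## 5. Proof of the Theorem

By Corollary 3, every limit has the form $(*)$ and depends only on the homotopy classes.

Conversely, let $\nu$ have the form $(*)$. Suppose first that only $T_1,\dots,T_n$ have nonzero weight. Propositions 9 and 5 give connected $o(1)$-geodesic surfaces whose area measures tend to $\nu$. Finite convex combinations are dense among the measures $(*)$, so a diagonal argument gives such a sequence for every $\nu$.

By Lemma 2, this sequence is asymptotically Fuchsian. By Corollary 3, the area measures of its minimal representatives, and of any pleated representatives, also tend to $\nu$. ∎
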